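# A power saving in the Keller–Yang orbit theorem

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

All groups are finite. A *module* is a finite completely reducible module, possibly of mixed characteristic, regarded over the prime fields. Let $V$ be a faithful $G$-module with largest orbit size $M=M(G,V)$, and put
$$\rho=\rho(G,V)=M/|G:G'|.$$

The best previous results on $\rho$ are the following.

* Keller and Yang [KY1, KY2] proved that $\rho\ge1$.
* Qian and Yang showed that $\rho=1$ forces $G$ to be nilpotent, and Çınarcı and Keller classified this case (see [K, §1]). The extremal actions are the direct products of an abelian linear group and copies of the three **exceptional** linear groups
$$(D_8,\mathbb F_3^2),\qquad (C_4\circ D_8,\mathbb F_5^2),\qquad (Q_8\circ D_8,\mathbb F_3^4).$$
* For nonabelian $G$ of odd order with smallest prime divisor $p$, Keller [K] proved in 2026 that $\rho\ge p$, apart from two families with $\rho=7/3$. He gave refinements for odd $|V|$.

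These bounds do not grow with $G'$, except where a regular orbit is known to exist. We show that $\rho$ is at least a fixed power of the size of $G'$, and that the exceptional modules are the only obstruction.

Write $G^W$ for the group induced on a submodule $W$. Call $V$ **ordinary** if it has no irreducible submodule $W$ with $(G^W,W)$ exceptional. In general $V=V_0\oplus V_1$, where $V_0$ is the sum of the exceptional submodules and $V_1$ is ordinary. Put
$$\Omega=C_{G'}(V_1).$$
This group acts as $\pm1$ on each irreducible summand, so it is a central elementary abelian $2$-subgroup of $G$. It is trivial if $V$ is ordinary.

For a group $X$, let $\|X\|$ be the product, over the composition factors $S$ of $X$, of the largest prime dividing $|S|$. Thus $\|X\|=|X|$ for solvable $X$.

**Theorem A.** *For every finite group $G$ with $G'\ne\Omega$,*
$$M\ \ge\ |G:G'|\cdot\max\{\tfrac32,\ \|G'/\Omega\|^{1/15}\}.$$

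**Theorem B.** *If $G$ is solvable and $G'\neq\Omega$, then*
$$M\ \ge\ |G:G'|\cdot(2|G':\Omega|)^{1/5}.$$

**Theorem C.** *Let $G$ have odd order with smallest prime divisor $p$. Then*
$$M\ \ge\ |G:G'|\cdot|G'|^{1-\alpha},\qquad \alpha=\frac{\log p}{\log(2^p-1)}.$$
*If $G$ is also nilpotent, one may take $\alpha=1/(p-1)$.*

**Corollary D.**

1. *For every finite group, $\rho=1$ or $\rho\ge3/2$. Moreover $|G':\Omega|$ is bounded by a function of $\rho$.*
2. *In Theorem C, either $G$ has a regular orbit or $\rho\ge(2^p-1)/p$. Hence for $p\ge5$, $\rho=p$ implies $|G'|=p$.*

The last assertion answers a question raised in [K, §1].

**Sharpness.** Theorem C is best possible for every odd prime $p$: equality holds for all direct powers of $\Gamma L_1(2^p)$. The nilpotent bound is attained by $C_p\wr C_p$ on $\mathbb F_{p+1}^{\,p}$ for Mersenne primes $p$. The constant $3/2$ is attained by $GL_2(2)$.

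Direct powers of the exceptional groups show that $\Omega$ is needed. The groups $GL_n(2)$ show that $\|\cdot\|$ cannot be replaced by the order in Theorem A. The exponents $1/15$ and $1/5$ are not claimed to be optimal. Direct powers of $GL_2(2)\wr C_2$ show that neither can exceed $\log(9/4)/\log18<0.281$.

## 2. Preliminaries

For a faithful $X$-module $W$ put $s(X)=s(X,W)=\min_w|C_X(w)|$, and call a minimizing vector *optimal*. Then $\rho=|G'|/s(G)$. Abelian groups have $s=1$. In a direct sum of nonzero submodules, an optimal vector can be chosen with all components nonzero. We use Clifford's theorem without comment.

Suppose $W=W_1\oplus\dots\oplus W_n$ with each $W_i$ invariant. For $Y\le X$, let $Y_i$ be the group induced on $W_i$ by the elements of $Y$ that are trivial on all earlier summands. Then $X_i\trianglelefteq X^{W_i}$, and
$$|Y|=\prod|Y_i|,\qquad \Big|C_X\Big(\sum w_i\Big)\Big|\le\prod|C_{X_i}(w_i)|,\qquad [X_i,X^{W_i}]\le (X')_i. \tag{1}$$

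The irreducible case of the next lemma goes back to Passman (see [K, §1]).

**Lemma 1.** *Let $W$ be a faithful $X$-module of odd characteristic, with $X'=\{\pm1\}$.*

(a) *$X$ has a regular orbit unless $(X,W)$ is exceptional.*

(b) *In the three exceptional cases, the noncentral involutions generate $X$ and form $\nu=2,3,5$ conjugacy classes $\{\pm x\}$ respectively. The stabilizers of nonzero vectors are exactly the groups $\langle x\rangle$. Thus $s(X)=2$, there are at least two nonzero orbits, and every proper subgroup has a regular orbit. Also $N_{GL(W)}(X)/X$ acts faithfully on $X/X'$.*

*Proof.* (a) Put $Z=Z(X)$ and $|X:Z|=e^2$, where $e$ is a power of $2$. On an irreducible summand, $Z$ spans a field $\mathbb F_q$, and the summand has order $q^e$. If $x\notin Z$ fixes a nonzero vector there, then $x$ acts as an involution conjugate to $-x$, so both eigenspaces have order $q^{e/2}$. Hence the proportion of nonzero vectors of the summand fixed by some element of a given coset $xZ\neq Z$ is at most $2/(q^{e/2}+1)$.

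If $W$ is reducible, a random vector with nonzero components is therefore nonregular with probability at most $4(e^2-1)/(3^{e/2}+1)^2<1$.

Let $W$ be irreducible with no regular orbit. The number $i$ of noncentral involutions is then at least $q^{e/2}+1$. Also $i\le2(e^2-1)$, and $i\le e^2+e-2$ if $|Z|=2$. So $e\le4$ and $q\le5$.

If $q=3$, then $X$ is $D_8$, $Q_8\circ D_8$ or $D_8\circ D_8$. If $q=5$, then $|Z|=4$, and the squaring homomorphism $X/Z\to Z/Z^2$ is trivial, since otherwise $i<e^2$. So $X$ is $C_4\circ D_8$ or $C_4\circ D_8\circ D_8$. Two of these five groups remain to be excluded, which we do after proving (b).

(b) Here $i=4,6,10=q^{e/2}+1$. Involutions from different classes anticommute, so the fixed spaces of the $i$ involutions partition the nonzero vectors. These involutions generate $X$ by inspection. An element of the normalizer that is trivial on $X/X'$ centralizes the scalar group $Z$, so it induces an inner automorphism. It lies in $X$ because $C_{GL(W)}(X)=Z$.

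Finally let $X=D_8\circ D_8$ or $C_4\circ D_8\circ D_8$. For a noncentral involution $x$, the group $C_X(x)$ induces an exceptional group on $C_W(x)$. By (b), each nonzero nonregular vector is fixed by at least three involutions. So there are at most $18\cdot8/3<80$, respectively $30\cdot24/3<624$, such vectors, and a regular orbit exists. ∎

By (1) and Lemma 1(b),
$$s(K)\le|K'|\quad\text{for every subgroup $K$ of a direct product of exceptional linear groups.} \tag{2}$$

**Reduction to ordinary modules.** Apply (2) to $K=C_G(V_1)$. This gives $s(G)\le s(G^{V_1})\,|\Omega|$, so
$$\rho(G,V)\ge\rho(G^{V_1},V_1),\qquad (G^{V_1})'\cong G'/\Omega .$$
It therefore suffices to prove Theorems A and B for ordinary modules.

If $G'=\Omega$, then $G^{V_1}$ is abelian. Hence $s(G)=s(K)$ is a power of $2$ not exceeding $|G'|$, and
$$G'=\Omega\ \Longrightarrow\ \rho\in\{1,2,4,\dots\}. \tag{3}$$

A normal subgroup of an ordinary linear group can have exceptional summands. The next lemma shows that the resulting loss is paid for by extra commutators.

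**Lemma 2.** *Let $K\trianglelefteq G$. Let $W$ be a faithful $K$-module whose irreducible summands, up to isomorphism, form one $G$-conjugacy class $W_1,\dots,W_m$ of exceptional modules. Suppose $s=s(K,W)>1$.*

(a) *$s\le2^m=|K'|$. If $m=1$, then $W$ is irreducible.*

(b) *If $m\ge2$, or if $W$ is the restriction of a faithful irreducible ordinary $G$-module, then $s\le|[K,G]:K'|$. In particular $s^2\le|[K,G]|$.*

*Proof.* We need an averaging fact. Suppose a vector space $Q$ is the sum of subspaces $Q_1,\dots,Q_m$ permuted transitively by a linear group. Then
$$\dim\sum_{i\in I}Q_i\ge\frac{|I|}m\dim Q\quad\text{for all } I. \tag{4}$$
Indeed, the difference of the two sides is submodular in $I$, so its minimizers are closed under unions. The largest minimizer is invariant, hence empty or everything. Thus the minimum is $0$.

Let $E_i=K^{W_i}$. The $\mathbb F_2$-spaces $E_i/E_i'$ have a common dimension $h\ge2$. The group $G$ acts on $\mathcal E=\bigoplus E_i/E_i'$, permuting the summands transitively. Let $\bar K$ be the image of $K$ in $\mathcal E$, and put $Q=\mathcal E/\bar K$ and $d=\dim Q$. The noncentral involutions of $E_i$ span the image $Q_i$ of $E_i$ in $Q$.

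By Rado's theorem on independent transversals, in its defect form [O, §11.2], we can choose noncentral involutions $x_i\in E_i$ whose images span a space of dimension
$$\min_I\Big(\dim\sum_{i\in I}Q_i+m-|I|\Big).$$
By (4) this equals $\min(m,d)$. Choose $w_i\in W_i$ with stabilizer $\langle x_i\rangle$. Then $C_K(\sum w_i)$ lies in the kernel of $\prod\langle x_i\rangle\to Q$. Hence $d<m$ and $s\le2^{m-d}$.

Suppose $K'<\{\pm1\}^m$. Then for some $I\neq\emptyset$, the projection $\bar K_I$ of $\bar K$ to the summands in $I$ is totally isotropic for the sum of their commutator forms. That form has rank at least $2|I|$, so $\dim\bar K_I\le(h-1)|I|$. But (4), applied to the dual of $\bar K$, gives
$$\dim\bar K_I\ge|I|(hm-d)/m>(h-1)|I|.$$
This contradiction and Lemma 1(a) prove (a).

If $m\ge2$, some $g\in G$ fixes no summand of $\mathcal E$. Then $\dim C_{\mathcal E}(g)\le hm/2$, so $\dim[\bar K,g]\ge hm/2-d\ge m-d$. In the remaining case of (b), $(K,W)$ is exceptional and $G>K$, so Lemma 1(b) applies. ∎

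## 3. Solvable groups

We treat three settings together.

| Setting | Groups | $b$ | $\alpha$ | $c$ |
|---|---|---|---|---|
| (S) | solvable | $2$ | $4/5$ | $2^{-1/5}$ |
| (O) | all prime divisors $\ge b$ | an odd prime | $\log b/\log(2^b-1)$ | $1$ |
| (N) | as in (O), and nilpotent | an odd prime | $1/(b-1)$ | $1$ |

The groups in (O) are solvable by the Feit–Thompson theorem. Put $u=b^\alpha$ and $\mu(X)=|X|/|X'|^\alpha$. Always $uc\ge1$, and in (S) we have $u/c=2$. In (O) and (N) we have $(b-1)\alpha\ge1$, and hence $u^{\ell-1}\ge\ell$ for $\ell\ge b$.

Theorems B and C follow from the next result.

**Theorem 3.** *In each setting, if $G$ is nonabelian and $V$ is faithful and ordinary, then $s(G)\le c|G'|^\alpha$.*

Let $(G,V)$ be a counterexample with $|G||V|$ minimal. Then $s(G)>1$.

### Step 1. Normal subgroups of smaller linear groups

*Let $Y$ be a group in the setting, with a faithful irreducible ordinary module $W$ such that $|Y||W|<|G||V|$. If $X\trianglelefteq Y$ is nonabelian, then*
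$$s(X)\le c\,|[X,Y]|^\alpha,\qquad\text{and}\qquad s(X)\le \frac cu\,|[X,Y]|^\alpha\ \text{ if } X\le Y'. \tag{5}$$
*Both bounds hold on any module for which $s(X)=1$.*

If $X\le Y'$, the three subgroups lemma gives
$$X'\le[X,Y']\le[X,Y,Y]. \tag{6}$$
In that case $[X,Y]$ is not central in $Y$, so it has order at least $3$. This settles the case $s(X)=1$. Assume $s(X)>1$.

Suppose $W$ is not ordinary for $X$. Then we are in (S), $X$ is a $2$-group, and $s(X)^2\le|[X,Y]|$ by Lemma 2. This gives (5) unless $X\le Y'$, $s(X)=2$ and $|[X,Y]|=4$. In that case Lemma 2 shows that $|X'|=2$ and $(X,W)$ is exceptional. So $[X,Y]\le Z_2(Y)$, which is centralized by $Y'\ge X$. Hence $[X,Y]\le Z(X)\le Z(Y)$, contrary to (6).

Now let $W$ be ordinary for $X$. By minimality $s(X)\le c|X'|^\alpha$. This gives (5) unless $X\le Y'$ and $[X,Y]=X'$, which we now assume.

Take a chief factor $X'/L$ of $Y$. It is noncentral by (6). Put $R=C_X(X'/L)\ge X'$. Since $[R,Y,R]\le L$, the three subgroups lemma gives $[R',Y]\le L$. Therefore $R'\le L$, and $m=|X:R|\ge b$.

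The group $X/R$ is central in $Y/R$, so it acts on $X'/L$ by scalars from the field $\mathrm{End}_Y(X'/L)$. These scalars have determinant $1$, as $X\le Y'$. Thus the field has more than $m$ elements and $m$ divides the dimension, so
$$|X':L|\ge(m+1)^m.$$

If $W$ is ordinary for $R$, then
$$s(X)\le m\,s(R)\le m|L|^\alpha\le m(m+1)^{-m\alpha}|X'|^\alpha\le (c/u)|X'|^\alpha.$$
Otherwise $R$ is a $2$-group, so $m$ is odd. Lemma 2 gives $s(R)\le\min(|L|,|X'|^{1/2})\le|L|^{3/5}|X'|^{1/5}$. Hence $s(X)\le m(m+1)^{-3m/5}|X'|^{4/5}\le\frac12|X'|^{4/5}$, as required.

### Step 2. $V$ is irreducible and $s(G)\ge3$

If $V$ is reducible, apply (1) to its irreducible summands. Some $G_i$ is nonabelian because $s(G)>1$. So (5) gives $s(G)\le c|G'|^\alpha$, a contradiction.

In (O) and (N), $s(G)$ is odd. In (S), Lemma 1 excludes $|G'|=2$, so $s(G)>c\,3^{4/5}>2$.

### Step 3. Homogeneous normal subgroups

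*If $L$ is a proper nonabelian normal subgroup of $G$ and $V_L$ is homogeneous, then*
$$s(L)\le c|L'|^\alpha,\quad\text{and consequently}\quad |G:L|>|G':L'|^\alpha. \tag{7}$$

The second inequality follows from the first and $s(G)\le|G:L|\,s(L)$. By minimality and Lemma 1(a), we need only exclude the case where $(L,V)$ is exceptional.

In that case $H=G/L$ permutes the $\nu\le5$ classes in Lemma 1(b) faithfully. It moves some $L$-orbit, so $s(G)\le|H|$. Let $H$ have $\nu-j$ orbits on these classes.

The $H$-module $L/L'$ is the permutation module, taken modulo the all-ones vector if $\nu=5$. Hence $|G'|\ge2^{j+1}|H'|$. The solvable subgroups of $S_5$ satisfy $\mu(H)\le2,4,8$ for $j=1$, $j=2$, $j\ge3$ respectively. Thus $\mu(H)\le c\,2^{\alpha(j+1)}$, and $s(G)\le c|G'|^\alpha$, a contradiction.

### Step 4. Some normal subgroup acts inhomogeneously

Suppose that $V$ is quasiprimitive. In (N) this makes $G$ cyclic, so we are in (S) or (O). We use the following facts (see [YVV, §1 and Theorem 2.1]).

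There are commuting normal subgroups $Z$ and $E$, with $Z$ cyclic, $E$ a direct product of extraspecial groups of coprime orders, and $E\cap Z=Z(E)$. The $G$-module $U=E/Z(E)$ is completely reducible of order $e^2$, and
$$F:=EZ=C_G(Z)\cap C_G(U).$$
The group $G$ acts semilinearly over the field $\mathbb F_q$ spanned by $Z$, and $e$ divides $d=\dim_{\mathbb F_q}V$. By Yang [Y], $G$ has a regular orbit unless $e\in\{1,2,3,4,8,9,16\}$.

Put $B=C_G(U)$ and $H=G/B$.

**The case $H=1$.** A maximal abelian subgroup $A$ of $F$ is normal and self-centralizing in $G$. So $V$ can be identified with a field, with $G\le\Gamma L_1(V)$ and $A=G\cap V^\times$ [MW, §2].

A generator of $G/A$ acts on the cyclic group $V^\times/A$, written as a residue ring, by a map $\tau(x)=\lambda x+\beta$. We have
$$\tau^j(x)-x=(1+\lambda+\dots+\lambda^{j-1})\big((\lambda-1)x+\beta\big).$$
By the Chinese remainder theorem, choose $x$ so that $(\lambda-1)x+\beta$ generates the ideal $(\lambda-1,\beta)$. A power of $\tau$ fixing this $x$ is trivial. So $s=s(G)$ is the order of the kernel of $G/A$ on $V^\times/A$.

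Write $|V|=Q^s$. This kernel is generated by a map $\xi\mapsto a\xi^Q$, so $A$ contains all $(Q-1)$-th powers. Taking commutators, $G'$ contains all $(Q-1)^2$-th powers. As $s\ge3$,
$$|G'|\ge\frac{Q^s-1}{(Q-1)\gcd(s,Q-1)}\ge2^s-1 .$$
For the last inequality, bound the gcd by $Q-1$ when $s\ge4$, and check $s=3$ directly.

In (S) we have $s\le c(2^s-1)^{\alpha}$. The same holds in (O), because $s\ge b$ and $\log s/\log(2^s-1)$ is decreasing. This is a contradiction.

**The case $H\ne1$.** Now $E$ is an $r$-group with $r\in\{2,3\}$. Put $U_1=[U,H]$, a faithful $H$-module. Since $B/F$ is cyclic and $B$ centralizes $F/Z$, we have $E'\le B'\le Z$. Therefore
$$|G'|\ge|H'|\,|U_1|\,|B'|,\qquad\text{and by (7)}\qquad \mu(H)>|U_1|^\alpha. \tag{8}$$

In (O), $b=r=3$, and $H$ is an odd-order subgroup of $Sp_2(3)$ or $Sp_4(3)$ with $O_3(H)=1$. As $|Sp_4(3)|=2^7\cdot3^4\cdot5$, this forces $|H|=5$ and $|U_1|=81$, contrary to (8).

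So we are in (S). We claim that
$$e\in\{3,8,9,16\}\quad\text{and}\quad\mu(H)\le c(r|U_1|)^{4/5}. \tag{9}$$
We use two estimates. If $H$ is nonabelian and $U_1$ is ordinary, then $\mu(H)\le cM(H,U_1)$ by minimality. An abelian completely reducible subgroup of $Sp_{2k}(r)$ has order at most $(r+1)^k$, since it induces a group of order at most $r^j+1$ on an orthogonally indecomposable summand of dimension $2j$.

Let $r=2$. Then $H$ preserves a nondegenerate quadratic form on $U_1$. If $|U_1|=4^k$, then $M(H,U_1)\le2^{k-1}(2^k+1)$. So $\mu(H)\le3,9,32,119$ for $k=1,2,3,4$. Now (8) excludes $k\le2$, and (9) holds for $k=3,4$.

Let $r=3$, so that $|U_1|\le81$. It suffices for (9) to have $\mu(H)\le c|U_1|$. This holds if $H$ is nonabelian and $U_1$ is ordinary, and it holds if $(H,U_1)=(Q_8\circ D_8,\mathbb F_3^4)$.

If $U_1=\mathbb F_3^2\oplus U_2$ with $H$ inducing $D_8$ on the first summand, then the kernel $H_2$ on that summand has $\mu(H_2)\le|U_2|$, by minimality or because $H_2=D_8$. So $\mu(H)\le\mu(D_8)|U_2|<c|U_1|$.

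If $H$ is abelian, then either $|H|<|U_1|\le27$, or $|U_1|=81$ and $|H|\le2\cdot4^2$. Both give (9).

By (8) and (9), $s(G)\le|H|\,s(B)\le c|G'|^\alpha s(B)$. It remains to show that $B$ has a regular orbit.

A nonzero nonregular vector is fixed by an element of prime order in $B\setminus Z$. We bound the proportion of $\mathbb F_q$-lines containing such vectors. An element of $F\setminus Z$ has at most $r$ eigenspaces, each of dimension at most $d/r$. So $F$ accounts for a proportion at most
$$\frac r{r-1}(e^2-1)\,q^{-e(r-1)/r}. \tag{10}$$
If $B=F$, this is at most $3/4$ when $r=3$, and Lemma 1(a) applies when $r=2$.

Let $B>F$. Since $B$ centralizes $E'$, every field automorphism induced by $B$ has a fixed field of order at least $r+1$. So $q\ge(r+1)^2$, and (10) is less than $1/20$.

For each prime $\ell$, at most $e^2$ subgroups of order $\ell$ in $B/Z$ lie outside $F/Z$. An element of order $\ell$ in $B\setminus F$ fixes exactly $(Q^d-1)/(Q-1)$ lines, where $q=Q^\ell$, by Galois descent. These elements account for a proportion at most
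$$e^2\,\frac{r+1}r\sum_{\ell\ge2}(r+1)^{-(\ell-1)(e-1)}\le\frac45 .$$
The total is less than $1$, so $s(B)=1$. This completes Step 4.

### Step 5. The blocks

Choose $N\trianglelefteq G$ maximal such that $V_N$ is inhomogeneous. By maximality, $S=G/N$ acts faithfully on the homogeneous components, and a minimal normal subgroup $T$ of $S$ is transitive on them. So $S=T\rtimes S_0$ is a primitive affine group of degree $n=|T|=\ell^a$, with $\ell$ prime. Write
$$V=\bigoplus_{x\in T}W_x,\qquad Y_x=N^{W_x},\qquad D=G'\cap N,$$
so that $|G'|=|S'||D|$.

Choose a basis $t_1,\dots,t_a$ of $T$. Identify $T$ with $\{0,\dots,\ell-1\}^a$, ordered lexicographically, with last element $z$. Define $N_x$ and $D_x$ as in (1), and put $K=N_z$.

Call $y=x+t_j$ a *successor* of $x$ if $x_j\le\ell-2$. In that case let $g\in G$ induce translation by $-t_j$. If $h\in N$ is trivial on the blocks before $y$, then $h^g$ is trivial on the blocks before $x$. The element $h^{-1}h^g\in D$ then shows that
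$$N_y^{\,g}\le D_x\le N_x. \tag{11}$$

Put
$$\sigma_x=\frac{|D_x|^\alpha}{s(N_x,W_x)},\qquad \Sigma=\prod_x\sigma_x,\qquad \Sigma'=\prod_{x\ne z}\sigma_x.$$
Choose nonzero $N_x$-optimal vectors $v_x$. Apply (1) to $\sum v_x$, and also to $\sum_{x\ne z}v_x$, whose stabilizer fixes the block $z$. Since $G$ is a counterexample,
$$\Sigma<\mu(S)/c\qquad\text{and}\qquad n\Sigma'/|K|<\mu(S)/c. \tag{12}$$

Say that the blocks are *exceptional* if $(Y_x,W_x)$ is exceptional. If they are not, then (5) applies to $N_x\trianglelefteq Y_x$. Indeed, $W_x$ is homogeneous, so $Y_x$ either is faithful on an ordinary irreducible summand or has a regular orbit by Lemma 1.

By (11), the set of $x$ with $N_x\not\le Y_x'$ is closed downwards in the coordinatewise order. Let $\mathcal B$ be its set of maximal elements. This is an antichain, so $|\mathcal B|\le\omega$, where $\omega=3$ if $n=8$ and $\omega=n/\ell$ otherwise.

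If $x\notin\mathcal B$, then either $N_x\le Y_x'$, or (11) gives $D_x\not\le Y_x'$ and hence $D_x>[N_x,Y_x]$. So for nonexceptional blocks, (5) yields
$$\begin{aligned}
&\sigma_x\ge1\ \text{ always},\qquad \sigma_x=|D_x|^\alpha\ \text{ if $N_x$ is abelian},\\
&\sigma_x\ge1/c\ \text{ if } D_x\ne1,\qquad \sigma_x\ge u\ \text{ if } D_x\ne1 \text{ and } x\notin\mathcal B,\\
&\sigma_x\ge u/c\ \text{ if $N_x$ is nonabelian and } x\notin\mathcal B.
\end{aligned}\tag{13}$$

### Step 6. $S_0\neq1$

Suppose $S_0=1$. Then $n=\ell=\mu(S)$, $D=G'$, and each $Y_x$ is irreducible. A subgroup of $G$ not contained in $N$ is transitive on the blocks.

Suppose the blocks are exceptional. By Lemma 1(b), we can choose $v_0$ not $G$-conjugate to $v_1$. Then $s(G)\le2^k$, where $k$ is the number of $x$ with $N_x=Y_x$. Step 2 gives $k\ge2$, and (11) gives $|D|\ge2\cdot8^{k-1}$. Hence $c|D|^\alpha\ge2^k$, a contradiction.

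So (13) holds, and (12) shows that $K\ne1$. If $K$ is nonabelian, then so is every $N_x$, and $\Sigma\ge(u/c)^{\ell-1}/c\ge\ell/c$, contrary to (12). Thus $K$ is abelian, and
$$\Sigma\ge u^{\ell-2}|D_z|^\alpha/c .$$
In all settings $bu^{\ell-2}\ge\ell$. By (12), $D_z=1$ in (O) and (N), while $|D_z|\le2$ in (S).

Let $X=C_G(\sum_{x\neq z}v_x)\le N$, and put $J=X^{W_z}\trianglerighteq K$. By (1), $|X|\le|K||D|^\alpha/\Sigma$. If $J$ moves a regular $K$-orbit, then it has an orbit of size at least $b|K|$. This would give $s(G)\le\ell|D|^\alpha/(b\Sigma)\le c|D|^\alpha$. Hence $J$ fixes every regular $K$-orbit.

Suppose $J=K$, and put $v=\sum v_x$. Then $C_N(v)$ is trivial on $W_z$. Since $|C_N(v)|\le c|D|^\alpha$, the group $C_G(v)$ is not contained in $N$, so it is transitive on the blocks. It normalizes $C_N(v)$, so $C_N(v)=1$ and $|X|=|K|$. Thus $3\le s(G)\le\ell$, and by (11)
$$s(G)\le|K|\le c|K|^{\alpha(\ell-1)}\le c|D|^\alpha,$$
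a contradiction.

So $J>K$. We show that $C_J(K)=K$. A vector of $W_z$ whose $K$-homogeneous components are all nonzero is $K$-regular. Hence an element of $C_J(K)$ fixes every $K$-orbit in each homogeneous component. It is therefore a scalar on that component, over the field spanned by $K$. It agrees with an element of $K$ on one vector with all components nonzero, so it lies in $K$.

It follows that $1\neq[K,J]\le D_z$. So we are in (S), and $D_z=\{\pm1\}$. Now $J=K\rtimes C_J(v_z)$, and $C_J(v_z)$ embeds in $\mathrm{Hom}(K,\{\pm1\})$. Thus $J$ acts coprimely, $J'=\{\pm1\}$, and $J$ has no regular orbit.

By Lemma 1, $(J,W_z)$ is exceptional and $|J:K|=2$. As $K$ is abelian, $\dim W_z=2$ and $|K|\ge4$. Since $K$ is not scalar, $C_{Y_z}(K)$ is abelian of index at most $2$ in $Y_z$. Hence $s(N_x)\le2$ for every $x$. By (11),
$$\Sigma\ge(4^{4/5}/2)^{\ell-1}\,2^{4/5}=2^{3\ell/5}/c\ge\ell/c,$$
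contrary to (12).

### Step 7. The final contradiction

As $S_0\ne1$, we are in (S) or (O).

First let $n\le4$. If $S$ is $S_3$ or $S_4$, the preimage $L$ of $S'$ has index $2$, and $|G':L'|\ge3$. Then $s(G)\le2|L'|^\alpha\le c|G'|^\alpha$. If $S=A_4$, the preimage $L$ of $T$ is homogeneous and noncyclic, hence nonabelian. Then $|G:L|=3<4^{4/5}\le|G':L'|^\alpha$, contrary to (7). So $n\ge5$.

Let $M_0=M(S_0,T)$. We have $\mu(S)=n^{1-\alpha}\mu(S_0)$. By minimality $\mu(S_0)\le M_0$, unless $(S_0,T)$ is exceptional. In that case $\mu(S_0)=2^{1/5}M_0$ and $2M_0\le n-1$. In (O) no nonzero vector is conjugate to its negative, so again $2M_0\le n-1$. Hence
$$\mu(S)^5\le n(n-1)M_0^4\le n(n-1)^5\ \text{ in (S)},\qquad \mu(S)\le nM_0\le\binom n2\ \text{ in (O)}. \tag{14}$$

We also need the numerical inequality
$$u^{n-1}(uc)^{-\omega}\ge\mu(S)/c\qquad(n\ge7). \tag{15}$$
In (S) it follows from $2^{4(n-1)-3\omega}\ge2n(n-1)^5$. This is checked directly for $n=7,8,9$, and follows from $\omega\le n/2$ for $n\ge11$.

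In (O) we have $n\ge2b+1$. Also $n\ne9$, since $GL_2(3)$ has no irreducible subgroup of odd order. So $n-1-\omega\ge3n/5$. If $b=3$, then $u>1.85$, so $u^5>\binom72$ and $u^{3n/5}>\binom n2$ for $n\ge11$. If $b\ge5$, put $\lambda=\log_2b$ and $\xi=n/b\ge2$. Then
$$\log_2u^{3n/5}\ge\tfrac35\xi\lambda^2\ge2\lambda+2\log_2\xi-1=\log_2(n^2/2).$$
This proves (15).

Choose $t$ in an $S_0$-orbit of size $M_0$, and take the basis $t_1,\dots,t_a$ from that orbit. Put $W=\bigoplus_{x\ne0,t}W_x$.

**Case 1: $N$ is faithful on $W$, and the blocks are not exceptional.** The pair $\{0,t\}$ has at least $nM_0/\varepsilon$ images under $S$, where $\varepsilon=2$ in (S) and $\varepsilon=1$ in (O). An $N$-optimal vector of $W$ with all components nonzero gives
$$s(G)\le\frac{\varepsilon|S|}{nM_0}\,s(N,W). \tag{16}$$
By (1) and (5), $s(N,W)\le|D|^\alpha$. The factor $\varepsilon\mu(S)/(nM_0)$ is at most $1$ in (O), and at most $2^{6/5}n^{-4/5}<c$ in (S). So $s(G)\le c|G'|^\alpha$.

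**Case 2: $N$ is not faithful on $W$, and the blocks are not exceptional.** Every pair $\{x,x+t_j\}$ then supports a nontrivial element of $N$.

If $K\ne1$, then $D_x\ne1$ for all $x\ne z$, by (11). If $K=1$, no nontrivial element of $N$ is supported on one block. So $N_x\ne1$ for all $x\neq z$, and $D_x\ne1$ for at least $n-1-a$ positions. Since $n\ge u^a$, in both cases (13) and (15) contradict (12) when $n\ge7$.

If $n=5$, we are in (S) and $\mu(S)/c<7$. For $|K|\ge3$, (11) and (13) give $\Sigma\ge8$. For $|K|\le2$, they give $5\Sigma'/|K|\ge5u^2/(2c)>8$. Both contradict (12).

**Case 3: the blocks are exceptional.** We are in (S). By (14), $\mu(S)/c\le2^{3n/5}$. Since $s(G)\le|S|s(N)$, it follows that
$$|D|^{4/5}/s(N)<2^{3n/5}. \tag{17}$$
If $s(N)>1$, Lemma 2 gives $|D|\ge2^ns(N)$ and $s(N)\le2^n$, contrary to (17). So $s(N)=1$ and $s(G)\le|S|$.

Suppose $N$ is not faithful on $W$. The kernel contains a central involution of the $2$-group $N$, which is a sign change on one or two blocks. By primitivity, $N$ contains all sign changes on an even number of blocks. Take $g\in G$ fixing the block $0$ and moving a block $y$. The commutator of $g$ with the sign change on $\{0,y\}$ is a sign change on two blocks, and it lies in $D$. So $|D|\ge2^{n-1}$, contrary to (17).

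Thus $N$ is faithful on $W$. Inequality (16) still holds, and with (2) it gives
$$s(G)\le|S|\min\Big(1,\frac{2|D|}{nM_0}\Big)\le\mu(S)\Big(\frac2{nM_0}\Big)^{4/5}|G'|^{4/5}.$$
By (14), this is at most $c|G'|^{4/5}$ if $32(n-1)\le n^3$, which holds for $n\ge7$. For $n=5$, the first bound gives $s(G)\le\min(20,2|D|)$. This is at most $c(5|D|)^{4/5}=c|G'|^{4/5}$, because $|D|$ is a power of $2$.

This proves Theorem 3, and with it Theorems B and C. ∎

## 4. Arbitrary finite groups

For a nonabelian simple group $S$, let $P$ be its least faithful permutation degree, $o=|\mathrm{Out}\,S|$ and $o^*=\max(3,o)$. We use the following results. The first two depend on the classification of finite simple groups.

* Every finite group is generated by two conjugate solvable subgroups [AG].
* $o\le3\log_2P$ [GMP, Lemma 7.7]. Also $P>3o$ unless $(P,o)$ is $(5,2)$, $(6,4)$, $(9,3)$ or $(21,12)$ [HT, Lemma 4].
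* A permutation group $\Pi$ of degree $m$ has $|\Pi:\Pi'|\le3^{m/3}$ [KP]. If it is solvable, then $|\Pi|\le24^{(m-1)/3}$ [D].

The second result implies
$$P/o^*\ge3/2\qquad\text{and}\qquad(P/o^*)^{15}\ge3Po. \tag{18}$$
The four listed pairs are checked directly. Otherwise $P/o^*\ge7/3$ and $3Po<P^2$, which suffices for $P\le500$. For $P>500$, use $o^*\le P^{2/3}$.

The next lemma is a standard Frattini argument.

**Lemma 4.** *Every group $X$ has a solvable subgroup $T$ with $TX'=X$ and $|T|\ge\|X\|$.*

*Proof.* Use induction, and let $N$ be a minimal normal subgroup. If $N$ is abelian, take the preimage of a suitable subgroup of $X/N$. Otherwise let $Y<X$ be the normalizer of a Sylow subgroup of $N$ for its largest prime. Then $YN=X$, $N\le X'$ and $\|Y\|=\|X/N\|\,\|Y\cap N\|\ge\|X\|$. Apply induction to $Y$. ∎

**Lemma 5.** *Let $V$ be a faithful $XL$-module, where $[X,L]=1$ and $L$ is quasisimple. Let $P$ be the least degree of $L/Z(L)$. There is an $X$-submodule $W$, with the same irreducible constituents as $V_X$, such that $M(XL,V)\ge P\cdot M(X,W)$.*

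*Proof.* Write $V=\bigoplus V_j$ with each $V_j$ irreducible. Choose irreducible $X$-submodules $W_j\le V_j$, and put $W=\bigoplus W_j$. Each $V_j$ is the sum of the $L$-translates of $W_j$. These are isomorphic $X$-modules, and distinct translates meet in $0$.

If $L$ fixed every $W_j$, then $W=V$ and $L$ would act through the fields $\mathrm{End}_X(W_j)$. This is impossible, as $L$ is perfect and faithful. So the tuple $(W_j)$ has at least $P$ translates.

Take an $X$-optimal $w\in W$ with all components nonzero. Translates of $w^X$ belonging to different tuples are disjoint, which proves the bound. ∎

**Proof of Theorem A.** Put $f(1)=1$, and $f(X)=\max\{3/2,\|X\|^{1/15}\}$ for $X\ne1$. Then $f(X)\le|X|$, and $f(X)\le f(N)f(X/N)$ for $N\trianglelefteq X$. In particular $|N|/f(N)\le|X|/f(X)$.

We show by induction on $|G||V|$ that $\rho\ge f(G')$ for ordinary $V$. For nonabelian solvable $G$ this follows from Theorem B. Indeed, $(2|G'|)^{1/5}>3/2$ if $|G'|\ge4$, and for $|G'|\le3$ the ratio $|G'|/s(G)>1$ is at least $3/2$. So let $G$ be nonsolvable.

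Suppose $V$ is reducible, and apply (1) to its irreducible summands with $D=G'$. We have $s(G_i)\le|D_i|/f(D_i)$. This holds by induction if the summand is ordinary for $G_i$, and by Lemma 2(b) otherwise. Multiplying gives the claim. So let $V$ be irreducible, of characteristic $p$.

**Case 1: $G$ has components $L_1,\dots,L_m$, with $m\ge1$.** Let $P_i,o_i,o_i^*$ refer to $L_i/Z(L_i)$. Put $C=C_G(L_1\cdots L_m)$, $\bar G=G/C$ and $D=G'\cap C$.

Applying Lemma 5 $m$ times gives a $C$-module $W$, with the same constituents as $V_C$, such that $M\ge M(C,W)\prod P_i$. Hence
$$\rho\ge\frac{\prod P_i}{|\bar G:\bar G'|}\cdot\frac{|D|}{s(C,W)}.$$
The second factor is at least $\max\{1,(\|D\|/2)^{1/15}\}$. For ordinary $W$ this holds by induction. Otherwise Lemma 2 gives $s(C,W)^2\le|D|$ or $s(C,W)=2\le|D|$.

Modulo its socle, $\bar G$ is an extension of a group $K\le\prod\mathrm{Out}(L_i/Z(L_i))$ by a permutation group $\Pi$ of degree $m$. By Lemma 4 and Dixon's bound, $\|\Pi\|\le3^{m-1}$. The primes dividing $|L_i/Z(L_i)|$ are at most $P_i$, so
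$$2\|\bar G\|\le\prod3P_io_i .$$

To bound $|\bar G:\bar G'|$ we argue as in [KY2, §4]. Filter $K$ by the orbits of $\Pi$. A fixed point contributes at most $o_i$ to $|K:[K,G]|$. An orbit of length $k\ge2$ contributes at most $o_i^{k/2}$, which bounds the centralizer of an element with no fixed point on that orbit. Each moved point contributes at most $3^{1/3}$ to $|\Pi:\Pi'|$. Hence $|\bar G:\bar G'|\le\prod o_i^*$.

Now (18) gives $\rho\ge3/2$ and $\rho^{15}\ge\|\bar G\|\,\|D\|\ge\|G'\|$.

**Case 2: $G$ has no components.** Then $F=F(G)$ is a $p'$-group containing its centralizer. Put
$$A=\{x\in Z(F)\cap G':x^2=1\}.$$

Let $T\ge F$ be any solvable subgroup with $TG'=G$. Then $O_p(T)=1$. The completely reducible $T$-module $V^*=V/\mathrm{Rad}(V_T)$ is faithful. Otherwise its kernel would contain a nontrivial normal $p'$-subgroup $R$ of $T$, and $[V,R]$ would be a nonzero direct summand inside the radical.

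Orbits on $V$ are at least as large as their images in $V^*$, so
$$\rho\ge|T\cap G':T'|\,\rho(T,V^*).$$
Since $Z(T)\le Z(F)$, the subgroup $\Omega$ attached to $(T,V^*)$ lies in $C_A(T)$. Put $j=|T\cap G':C_A(T)|$. Theorem B and (3) give
$$\rho^5\ge j,\qquad\text{and}\qquad \rho^5\ge2j\ \text{ if } j>1. \tag{19}$$

We use (19) twice. First take $T/F$ from Lemma 4 applied to $G/F$. Then $|T\cap G'|\ge\|G'\|$. As $G$ is nonsolvable, $j\ge\|G'/A\|\ge5$. So
$$\rho^5\ge2\|G'\|/|A|\ge10,$$
and in particular $\rho>3/2$.

Next, by [AG] applied to $G/F$, choose a solvable $T\ge F$ with $G=\langle T,T^g\rangle$. Then $TG'=G$. Since $V$ is irreducible, $|C_A(G)|\le2$. Therefore
$$|A|/2\le|A:C_A(G)|\le|A:C_A(T)|^2\le\rho^{10}.$$
Multiplying the two estimates gives $\rho^{15}\ge\|G'\|$. ∎

**Proof of Corollary D.** The first assertion of part 1 follows from Theorem A and (3). For the second, $\|X\|$ bounds $|X|$, because by the classification only finitely many simple groups have all prime divisors below a given bound.

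For part 2, if $s=s(G)>1$, then $s\ge p$. Theorem C gives $\rho=|G'|/s\ge s^{1/\alpha-1}\ge(2^p-1)/p$, which exceeds $p$ when $p\ge5$. If $s=1$, then $\rho=|G'|$. ∎
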